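\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{caution}{Caution}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\kk}{\mathsf k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\con}{T^*_XX_w}
\newcommand{\w}{{\underline w}}
\newcommand{\set}[2]{\left\{#1\,\middle\vert\,#2\right\}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\title[Rank Equations for Conormal Varieties]{Rank Equations for Conormal Varieties on the Usual and Symplectic Grassmannians}
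\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singh has stated a system of rank equations for the conormal variety $T^*_XX_w$ of a Schubert variety in the usual or symplectic Grassmannian.
We show that this system is not always sufficient, complete it, and prove that the completed system defines $T^*_XX_w$ set-theoretically for every $w$.
The proof rests on one lemma of linear algebra, which enlarges a subspace by a single vector.
We deduce the original statement in exactly the cases where it is true.
We also give short proofs of Singh's resolution of singularities, of the corrected equations for the orbital varieties $\mu(T^*_XX_w)$, and of the set-theoretic equality $T^*_XX_w=\pi^{-1}(X_w)\cap\mu^{-1}(\mu(T^*_XX_w))$ in types A and C.
\end{abstract}

\maketitle

Throughout, $\kk$ is an \emph{algebraically closed field}, $G$ is a connected algebraic group over $\kk$ with simple Lie algebra $\fg$, and the characteristic is \emph{good} for $G$.
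Fix a Borel subgroup $B$, a cominuscule Grassmannian $X=G/P$, and a Schubert variety $X_w\subset X$.
We write $\con\subset T^*X$ for its conormal variety, $\pi:T^*X\to X$ for the projection, and $\mu:T^*X\to\fg$ for the Springer map.

The paper \cite{Si18} of Singh has three main statements: a resolution of singularities of $\con$, a system of equations for $\con$ in types A and C, and, as a consequence, a system of equations for $\mu(\con)$.
Most of that paper is devoted to the second statement.
Our purpose is to give short proofs of all three, with one unavoidable change.
\emph{The second and third statements are false as they stand}, because some equations are missing.
We prove them for all $w$ with the missing equations restored, and in their original form for every $w$ for which that form holds.

\subsection*{}
The first statement needs no correction.
It concerns a vector bundle $\widetilde Z_\w$ on a Bott--Samelson variety, whose definition is recalled in Section~\ref{sec:res}.

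\begin{mainTheorem}[Singh]
For every cominuscule $X$, the natural map $\theta_\w:\widetilde Z_\w\to\con$ is $B$-equivariant and resolves the singularities of $\con$.
\end{mainTheorem}

\subsection*{}
Now let $X$ be the Grassmannian of $d$-planes in $\kk^n$ (type A), or of Lagrangian subspaces of $\kk^n$ with $n=2d$ (type C).
A point of $T^*X$ is a pair $(V,x)\in X\times\fg$ with $\im x\subset V\subset\ker x$.
Put $E(k)=\langle e_1,\dots,e_k\rangle$.
For any subspaces $U,L$, the symbol $U/L$ stands for $(U+L)/L$.

Split the set $I=\{w(1),\dots,w(d)\}$ into maximal runs of consecutive integers, listed from left to right,
\[
I=(t'_1,t_1]\cup\dots\cup(t'_l,t_l],
\]
and put $t_0=0$ and $t'_{l+1}=t_{l+1}=n$.
Let $r_i$ and $c_i$ count the integers of $(0,t_i]$ lying inside and outside $I$ respectively.

\begin{mainTheorem}
A point $(V,x)$ of $T^*X$ lies in $\con$ if and only if $V\in X_w$ and
\begin{equation*}\tag{R}\label{R}
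\dim\bigl(xE(t_i)/E(t_j)\bigr)\leq(r_{m-1}-r_j)+(c_i-c_m)
\end{equation*}
for all $0\leq j<m\leq i\leq l+1$.
\end{mainTheorem}

\begin{mainTheorem}
The orbital variety $\mu(\con)$ consists of the strictly upper triangular $x\in\fg$ that satisfy $x^2=0$ and \eqref{R}.
\end{mainTheorem}

\subsection*{}
The system of \cite{Si18} keeps only the two extreme values $m=i$ and $m=j+1$:
\begin{equation*}\tag{S}\label{S}
\dim\bigl(xE(t_i)/E(t_j)\bigr)\leq\min\{r_{i-1}-r_j,\ c_i-c_{j+1}\},\qquad 0\leq j<i\leq l+1.
\end{equation*}

\begin{caution}
The statements in \cite{Si18} omit $j=0$, although the proofs there use it.
We regard this as a misprint, since without $j=0$ nothing is imposed on $x$ when $X_w=X$.
The next example shows that \eqref{S} is too weak even with the full range of indices.
\end{caution}

\begin{example*}
In either type, take $n=8$, $d=4$, and $I=\{2,5,6,8\}$.
Then
\[
(t_i)=(0,2,6,8,8),\qquad (r_i)=(c_i)=(0,1,3,4,4),\qquad 0\leq i\leq4.
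\]
A conormal vector at $\langle e_2,e_5,e_6,e_8\rangle$ is a matrix supported on the positions $(2,3)$, $(2,4)$, $(2,7)$, $(5,7)$, $(6,7)$, see \eqref{eq:c}.
One row and one column cover these positions, so $\rk x\leq2$ everywhere on $\con$.
Now consider
\[
V=\langle e_1,e_2,e_5,e_6\rangle,\qquad x=E_{2,3}-E_{6,7}+E_{1,8},
\]
where the $E_{i,j}$ are matrix units.
In both types, $(V,x)\in T^*X$ and $V\in X_w$.
The table lists $\dim(xE(t_i)/E(t_j))$, followed by the two bounds in \eqref{S}.
\[
\begin{array}{c|cccc}
   &i=1&i=2&i=3&i=4\\\hline
j=0&0\ (0,0)&1\ (1,2)&3\ (3,3)&3\ (4,3)\\
j=1&        &0\ (0,0)&1\ (2,1)&1\ (3,1)\\
j=2&        &        &0\ (0,0)&0\ (1,0)\\
j=3&        &        &        &0\ (0,0)
\end{array}
\]
Thus $x$ satisfies \eqref{S}.
But $\rk x=3$, so $(V,x)\notin\con$ and $x\notin\mu(\con)$.
\end{example*}

The extent of the failure can be described exactly.
Let $h(k)$ be the height after $k$ steps of the path whose $i$th step is $+1$ for $i\in I$ and $-1$ otherwise.
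A \emph{valley} is an integer $0<k<n$ with $k\notin I$ and $k+1\in I$.
Call $w$ \emph{unimodal} if there are no valleys $p<k<q$ with $h(k)<\min\{h(p),h(q)\}$.

\begin{mainTheorem}
If $w$ is unimodal, then Theorems~\ref{thm:B} and~\ref{thm:C} hold with \eqref{S} in place of \eqref{R}.
If $w$ is not unimodal, then both become false under this replacement.
\end{mainTheorem}

\subsection*{}
Let us indicate what is borrowed and what is new.
The $B$-stable subspace $\fu_w$ of Lemma~\ref{lem:stable}, and the plan of proving sufficiency by extending $V$ to a flag, come from \cite{Si18}.
There, the parts of the flag below and above $V$ are built by two independent inductions, using an auxiliary parabolic subgroup and several lemmas on projections of Schubert varieties.
Here we start from the chain formed by the subspaces $V\cap E(k)$ and $V+E(k)$, impose the rank inequalities on the chain itself, and correct its dimensions one vector at a time.
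This single step, Lemma~\ref{lem:step}, serves both halves of the flag and both types.
The choice of vector is a linear analogue of the greedy rule for matchings in convex bipartite graphs \cite{Gl67}.
The proof of Theorem~\ref{thm:B} does not use the resolution.
We quote no result of \cite{Si18}, only the textbook facts stated in \S\S\ref{sub:cot}, \ref{sub:bs} and~\ref{sub:sch}.

We know of no earlier proof of a correct system for all $w$.
In type A, equations for $\con$ with $X_w$ smooth are given by Knutson and Zinn-Justin \cite{KZ19}.
The case of a single Schubert condition goes back to Strickland's work on determinantal varieties \cite{St82}; see also Bogdanova and Lee \cite[Lemma~2.5]{BL26}.
Pratt \cite{Pr26} expresses the rank of a general conormal vector of $X_w$ as a rook number, and the bounds \eqref{R} are the dual counts of covering rows and columns, as in K\"onig's theorem.
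Melnikov \cite{Me06} and Barnea--Melnikov \cite{BM17} describe the closures of $B$-orbits of square-zero upper triangular matrices by rank conditions.
Theorem~\ref{thm:C} should be viewed as an explicit special case of their results, with an independent proof.
Finally, \eqref{S} is the input for the equations of conormal varieties of covexillary Schubert varieties in \cite{Si22}, which should be revisited accordingly.

\setcounter{mainTheorem}{0}

\section{Conormal Spaces of Schubert Cells}

This section fixes notation and produces a supply of points of $\con$.

\subsection{Schubert Cells}
Choose a maximal torus $T\subset B\subset P$, with Weyl group $W$, and let $M\supset T$ be the Levi subgroup of $P$.
Write $\fu$ and $\fu_B$ for the Lie algebras of the unipotent radicals $R_u(P)$ and $R_u(B)$.
That $X$ is cominuscule means that $R_u(P)$ is abelian.

We always take $w\in W$ to be the shortest element of its coset modulo the Weyl group of $M$.
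Equivalently, $w(B\cap M)w^{-1}\subset B$.
The Schubert variety $X_w$ is the closure of the cell $C_w=BwP/P$.

\subsection{The Cotangent Bundle}\label{sub:cot}
We use the standard identification (see \cite[Ch.~5]{BK05})
\[
T^*X=\set{(gP,\Ad(g)y)}{g\in G,\ y\in\fu}\subset X\times\fg,
\]
under which $\pi$ and $\mu$ are the two projections.
A covector $(gP,x)$ annihilates the tangent space to the $B$-orbit of $gP$ exactly when $x\in\fu_B$.
So the conormal space of $C_w$ at $wP$ is
\[
\fc=\Ad(w)\fu_w,\qquad\text{where }\ \fu_w=\fu\cap\Ad(w^{-1})\fu_B.
\]
The conormal bundle of $C_w$ is $B\cdot(\{wP\}\times\fc)$, and $\con$ is its closure.

\begin{lemma}\label{lem:stable}
The group $B$ preserves $\fu_w$.
Moreover, $(gP,\Ad(g)y)\in\con$ for all $g\in\overline{BwB}$ and $y\in\fu_w$.
\end{lemma}
\begin{proof}
We have $B=(B\cap M)R_u(P)$.
The first factor preserves both $\fu$ and $\Ad(w^{-1})\fu_B$.
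The second is abelian, so it acts trivially on $\fu$.
This proves the first claim.
It follows that $(gP,\Ad(g)y)$ lies in the conormal bundle for $g\in BwB$, and the second claim follows by continuity.
\end{proof}

\section{The Resolution of Singularities}\label{sec:res}

We include Singh's resolution for completeness.
The argument is a condensed form of his, and later sections do not depend on it.

\subsection{A Bundle on the Bott--Samelson Variety}\label{sub:bs}
Let $\w=(s_1,\dots,s_\ell)$ be a reduced word for $w$, and put $P_i=\overline{Bs_iB}$.
The variety $\widetilde X_\w=P_1\times^B\dots\times^BP_\ell/B$ is smooth, irreducible and projective.
The multiplication map $\sigma:\widetilde X_\w\to X_w$ is an isomorphism over $C_w$, and $\sigma^{-1}(C_w)$ is the locus where $p_1\cdots p_\ell\in BwB$; see \cite[Ch.~2]{BK05}.
By Lemma~\ref{lem:stable}, we may define
\begin{gather*}
\widetilde Z_\w=P_1\times^B\dots\times^BP_\ell\times^B\fu_w,\\
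\theta_\w[p_1,\dots,p_\ell,y]=(p_1\cdots p_\ell P,\ \Ad(p_1\cdots p_\ell)y).
\end{gather*}

\begin{mainTheorem}[Singh]\label{thm:A}
For every cominuscule $X$, the natural map $\theta_\w:\widetilde Z_\w\to\con$ is $B$-equivariant and resolves the singularities of $\con$.
\end{mainTheorem}
\begin{proof}
View $\widetilde Z_\w$ as the subbundle of $\widetilde X_\w\times\fg$ with fibres $\Ad(p_1\cdots p_\ell)\fu_w$.
It is smooth, irreducible and closed.
The map $\theta_\w$ is the restriction of $\sigma\times\mathrm{id}$, so it is proper and $B$-equivariant.
It carries the dense open subset lying over $C_w$ isomorphically onto the conormal bundle of $C_w$.
Hence its image is $\con$, and it is birational onto that image.
\end{proof}

\section{The Usual and Symplectic Grassmannians}

From now on $G=SL_n$ with $0<d<n$, or $G=Sp_n$ with $n=2d$.
We translate the objects above into matrices, and put \eqref{R} in a more convenient form.

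\subsection{Coordinates}
Write $\bar\imath=n+1-i$.
In type C, the group $G$ preserves the alternating form $\omega$ with $\omega(e_i,e_j)=\delta_{\bar\imath,j}$ for $i\leq d$ and $\omega(e_i,e_j)=-\delta_{\bar\imath,j}$ for $i>d$.
In both types, $B$ is the upper triangular subgroup of $G$, and $P$ is the stabilizer of $E(d)$.

The element $w$ is a permutation which increases on $(0,d]$ and on $(d,n]$, so it is determined by $I$.
In type C, the set $I$ contains exactly one of $i,\bar\imath$ for each $i$.
Since $\fu$ consists of the $y\in\fg$ with $\im y\subset E(d)\subset\ker y$, we have
\begin{equation}\label{eq:c}
\fc=\set{x\in\fg}{x_{ij}=0\text{ unless }i\in I,\ j\notin I,\text{ and }i<j}.
\end{equation}

\subsection{Schubert Conditions}\label{sub:sch}
For $0\leq k\leq n$, put $r(k)=\#(I\cap(0,k])$ and $c(k)=k-r(k)$.
The following descriptions are classical in both types; see \cite{LR08}, and \cite[Ch.~2 and~8]{BB05} for the Bruhat order.
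A point $V\in X$ lies in $X_w$ if and only if $\dim(V\cap E(k))\geq r(k)$ for all $k$.
An element $g\in G$ lies in $\overline{BwB}$ if and only if, for all $p$ and $k$,
\begin{equation}\label{eq:bruhat}
\dim(gE(p)\cap E(k))\geq\#\set{i\leq p}{w(i)\leq k}.
\end{equation}
For our $w$, the right side equals $\min\{p,r(k)\}$ if $p\leq d$, and $r(k)+\min\{p-d,c(k)\}$ if $p\geq d$.

\subsection{The Rank Inequalities}
For subspaces $U,L\subset E(n)$, set
\[
\rk_x(U,L)=\dim(xU/L)=\dim U-\dim(U\cap x^{-1}L).
\]
Thus $\rk_x(E(b),E(a))$ is the rank of the submatrix of $x$ with rows $>a$ and columns $\leq b$.
For $0\leq a\leq k\leq b\leq n$, put
\[
\rho(a,k,b)=\bigl(r(k)-r(a)\bigr)+\bigl(c(b)-c(k)\bigr),
\]
and consider the system
\begin{equation}\label{eq:all}
\rk_x(E(b),E(a))\leq\rho(a,k,b),\qquad 0\leq a\leq k\leq b\leq n.
\end{equation}
Since $r(t'_m)=r_{m-1}$ and $c(t'_m)=c_m$, the system \eqref{R} is the part of \eqref{eq:all} indexed by the triples $(t_j,t'_m,t_i)$.
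The other triples add nothing.

\begin{lemma}\label{lem:same}
The systems \eqref{R} and \eqref{eq:all} have the same solutions.
\end{lemma}
\begin{proof}
We move a triple $(a,k,b)$ violating \eqref{eq:all} to one violating \eqref{R}.
If $k\in(t'_m,t_m]$, replace $k$ by $t'_m$ and $a$ by $\min\{a,t'_m\}$.
Otherwise $k\in[t_{m-1},t'_m]$ for some $m$; replace $k$ by $t'_m$ and $b$ by $\max\{b,t'_m\}$.
Neither move raises the bound or lowers the rank.

Now $k=t'_m$.
If $b\in[t'_i,t_i]$ with $i\geq m$, raise $b$ to $t_i$; the bound is unchanged.
Otherwise $b\in(t_i,t'_{i+1})$ with $i\geq m$, and we lower $b$ to $t_i$; the bound drops by $b-t_i$, and the rank by at most as much.
In the same way, $a$ lies in $[t_j,t'_{j+1}]$ or in $(t'_j,t_j)$ for some $j<m$, and can be moved to $t_j$.
\end{proof}

\subsection{Duality}\label{sub:dual}
In type A, let $\omega$ denote the symmetric form $\omega(e_i,e_j)=\delta_{\bar\imath,j}$.
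Then $E(k)^\perp=E(n-k)$ in both types.
Let $x^*$ be the adjoint of $x$, and let $\rho^*$ be the function $\rho$ attached to $I^*=\set{\bar\imath}{i\notin I}$.
The number $\rk_x(U,L)$ is the rank of the pairing $\beta(u,v)=\omega(xu,v)$ on $U\times L^\perp$.
Hence
\[
\rk_x(U,L)=\rk_{x^*}(L^\perp,U^\perp),\qquad\text{while}\qquad\rho(a,k,b)=\rho^*(n-b,n-k,n-a).
\]
In type C we have $x^*=-x$ and $I^*=I$, and $\beta$ is symmetric.

\section{Equations for the Conormal Variety in Types A and C}

This section proves Theorem~\ref{thm:B}.
Necessity is a count of rows and columns.
Sufficiency comes from Lemma~\ref{lem:step}.

\begin{proposition}\label{prop:nec}
Every $(V,x)\in\con$ satisfies $V\in X_w$ and \eqref{eq:all}.
\end{proposition}
\begin{proof}
The conditions are closed and $B$-stable, so we may assume that $V=wE(d)$ and $x\in\fc$.
By \eqref{eq:c}, a non-zero entry $x_{ij}$ with $i>a$ and $j\leq b$ has $i\in I\cap(a,k]$ or $j\in(k,b]\setminus I$.
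Such entries are therefore covered by $r(k)-r(a)$ rows and $c(b)-c(k)$ columns.
\end{proof}

\subsection{Admissible Chains}\label{sub:adm}
Fix $(V,x)\in T^*X$.
We call a chain of subspaces
\[
L_0\subset L_1\subset\dots\subset L_n=V=U_0\subset U_1\subset\dots\subset U_n
\]
\emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] $L_k\subset E(k)\subset U_k$ for all $k$.
\item[(ii)] $\dim L_k\geq r(k)$ and $\dim U_k\leq d+c(k)$ for all $k$.
\item[(iii)] $\rk_x(U_b,L_a)\leq\rho(a,k,b)$ for all $a\leq k\leq b$.
\item[(iv)] In type C, $L_k=U_{n-k}^\perp$ for all $k$.
\end{enumerate}
We refer to the inequality in (iii) as $[a,k,b]$.

By \S\ref{sub:dual}, passing to the chain $L^*_k=U_{n-k}^\perp$, $U^*_k=L_{n-k}^\perp$ and the data $(I^*,V^\perp,x^*)$ preserves admissibility.
It exchanges the two halves of (ii), and it exchanges $[a,k,b]$ with $[n-b,n-k,n-a]$.
In type C, a chain satisfying (iv) is its own dual, so the exchanged conditions are equivalent.

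\begin{lemma}\label{lem:step}
Suppose an admissible chain has $\dim U_m<d+c(m)$ for some $m$, and take the largest such $m$.
Then there is a vector $v\in U_{m+1}\setminus U_m$ such that the chain stays admissible when $U_m$ is replaced by $U'=U_m+\kk v$ and, in type C, $L_{n-m}$ is replaced by $(U')^\perp$.
\end{lemma}
\begin{proof}
Since $U_0=V$ and $U_n=E(n)$, we have $0<m<n$.
By maximality, $\dim U_{m+1}=d+c(m+1)>\dim U_m$.
The subspaces
\[
K_a=U_{m+1}\cap x^{-1}L_a
\]
increase with $a$, and $K_n=U_{m+1}$.
Let $s$ be the least index with $K_s\not\subset U_m$, and choose $v\in K_s\setminus U_m$.
In type C, choose it with $\beta(v,v)=0$ if this is possible.

The new chain satisfies (i), (ii) and (iv), so we need only check (iii).
Observe that for any subspace $L$ with $U_{m+1}\cap x^{-1}L\subset U'$, the maps from $U'$ and from $U_{m+1}$ to $E(n)/L$ induced by $x$ have the same kernel.
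As $\dim U'\leq d+c(m)$, this gives
\begin{equation}\label{eq:drop}
\rk_x(U',L)\leq\rk_x(U_{m+1},L)-\bigl(c(m+1)-c(m)\bigr).
\end{equation}
The term subtracted is exactly $\rho(a,k,m+1)-\rho(a,k,m)$.

Consider $[a,k,m]$ for an index $a$ such that $L_a$ has not been changed.
If $a\geq s$, then $xv\in L_a$, so $\rk_x(U',L_a)=\rk_x(U_m,L_a)$ and the inequality persists.
If $a<s$, then $K_a\subset U_m$, and \eqref{eq:drop} deduces it from $[a,k,m+1]$.
This finishes the proof in type A.

In type C, duality now gives $[n-m,k,b]$ for the new chain whenever $b\neq m$.
There remains $[a,k,m]$ with $a=n-m$, which bounds the rank of $\beta$ on $U'\times U'$.
If $K_a\subset U'$, then \eqref{eq:drop} applies to $L=(U')^\perp\subset L_a$, and deduces this inequality from $[a,k,m+1]$, which we have just obtained.

Suppose instead that $K_a\not\subset U'$.
Then $a\geq s$, so $xv\in L_a=U_m^\perp$, that is, $\beta(v,U_m)=0$.
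We claim that $\beta(v,v)=0$ as well.
If $a>s$, this holds because $xv\in L_{a-1}=U_{m+1}^\perp$.
If $a=s$, then $v$ and a vector of $K_s\setminus U'$ span a plane in $K_s$ which meets $U_m$ only in $0$.
As $\kk$ is algebraically closed, this plane contains a non-zero isotropic vector, so $v$ was chosen isotropic.
Thus $\beta(v,U')=0$.
The symmetric form $\beta$ therefore has the same rank on $U'$ as on $U_m$, and the inequality persists.
\end{proof}

\begin{mainTheorem}\label{thm:B}
A point $(V,x)$ of $T^*X$ lies in $\con$ if and only if $V\in X_w$ and $x$ satisfies \eqref{R}.
\end{mainTheorem}
\begin{proof}
Necessity is Proposition~\ref{prop:nec}.
Conversely, let $V\in X_w$, and let $x$ satisfy \eqref{R}, hence \eqref{eq:all} by Lemma~\ref{lem:same}.
The chain
\[
L_k=V\cap E(k),\qquad U_k=V+E(k)
\]
is admissible.
Indeed, (i) and (iv) are clear, and (ii) says that $V\in X_w$.
Since $xU_b=xE(b)\subset V$, we have $\rk_x(U_b,L_a)=\rk_x(E(b),E(a))$, so (iii) is \eqref{eq:all}.

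Now take an admissible chain for which $\sum_k(\dim U_k-\dim L_k)$ is as large as possible.
By Lemma~\ref{lem:step}, applied to this chain and to its dual, equality holds throughout (ii).
The chain is then a complete flag with repetitions, closed under $\perp$ in type C.
So there exists $g\in G$ with
\[
L_k=gE(r(k)),\qquad U_k=gE(d+c(k)),\qquad V=gE(d).
\]

The inclusion $gE(r(k))\subset E(k)$ gives \eqref{eq:bruhat} for $p\leq d$.
The inclusion $E(k)\subset gE(d+c(k))$ gives
\[
\dim(gE(p)\cap E(k))\geq k-\max\{0,\,d+c(k)-p\}=r(k)+\min\{p-d,c(k)\},
\]
which is \eqref{eq:bruhat} for $p\geq d$.
Hence $g\in\overline{BwB}$.

Finally, put $y=g^{-1}xg\in\fu$.
The inequality $[k,k,k]$ says that $xU_k\subset L_k$, that is, $yE(d+c(k))\subset E(r(k))$.
If $p\leq d<q$ and $w(p)>w(q)$, then $k=w(q)$ satisfies $q=d+c(k)$ and $p>r(k)$, so $y_{pq}=0$.
Thus $y\in\fu_w$, and $(V,x)\in\con$ by Lemma~\ref{lem:stable}.
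\end{proof}

\section{Orbital Varieties and the Type Independent Equality}

To pass from $\con$ to its image under $\mu$, we must find a suitable $V$ for a given $x$.
The flag induced on $\ker x/\im x$ provides one.

\begin{mainTheorem}\label{thm:C}
The orbital variety $\mu(\con)$ consists of the strictly upper triangular $x\in\fg$ that satisfy $x^2=0$ and \eqref{R}.
\end{mainTheorem}
\begin{proof}
The conditions are necessary by \S\ref{sub:cot} and Theorem~\ref{thm:B}.
Suppose $x$ satisfies them.
The triples $(0,0,k)$ and $(k,n,n)$ in \eqref{eq:all} give
\begin{equation}\label{eq:kerim}
\dim(\ker x\cap E(k))\geq r(k),\qquad\dim(\im x/E(k))\leq d-r(k).
\end{equation}
In particular, $\dim\im x\leq d\leq\dim\ker x$.
The subspaces $V_m=\im x+(\ker x\cap E(m))$ grow from $\im x$ to $\ker x$ by at most one dimension at a time, so some $V=V_m$ has dimension $d$.
In type C we take $m=d$.
This is a Lagrangian subspace, since $(\im x)^\perp=\ker x$ gives
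\[
V_d^\perp=\ker x\cap(\im x+E(d))=V_d.
\]

For $k\leq m$ we have $V\cap E(k)=\ker x\cap E(k)$, and for $k\geq m$ we have $V/E(k)=\im x/E(k)$.
In both cases \eqref{eq:kerim} yields $\dim(V\cap E(k))\geq r(k)$.
So $V\in X_w$, and $(V,x)\in\con$ by Theorem~\ref{thm:B}.
\end{proof}

Singh conjectures the next equality for every cominuscule Grassmannian, and derives its set-theoretic form in types A and C from \eqref{S}.
That conclusion survives the correction.
We make no claim about other types or about scheme structures.

\begin{corollary}
In types A and C, $\con=\pi^{-1}(X_w)\cap\mu^{-1}(\mu(\con))$ as sets.
\end{corollary}
\begin{proof}
This follows from Theorem~\ref{thm:B}, because \eqref{R} involves $x$ alone.
\end{proof}

\section{When Two Bounds Suffice}

We finish by comparing \eqref{R} with \eqref{S}.
The valleys are the numbers $t'_m$ other than $0$ and $n$.
The height function is $h(k)=r(k)-c(k)$, so that
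\begin{equation}\label{eq:height}
\rho(a,k,b)=h(k)+c(b)-r(a).
\end{equation}

\begin{mainTheorem}\label{thm:D}
If $w$ is unimodal, then Theorems~\ref{thm:B} and~\ref{thm:C} hold with \eqref{S} in place of \eqref{R}.
If $w$ is not unimodal, then both become false under this replacement.
\end{mainTheorem}
\begin{proof}
Let $w$ be unimodal.
Suppose that $x$ satisfies \eqref{S} but violates \eqref{R} at $(j,m,i)$, with $i-j$ as small as possible.
Then $j+1<m<i$.
If $t'_{j+1}=0$, then $j=0$, and passing to $j=1$ lowers the bound by $t_1$ and the rank by at most $t_1$.
If $t'_i=n$, then $i=l+1$, and passing to $i=l$ lowers the bound by $n-t_l$ and the rank by at most $n-t_l$.
Minimality excludes both cases, so $t'_{j+1}<t'_m<t'_i$ are valleys.
Hence $h(t'_m)\geq\min\{h(t'_{j+1}),h(t'_i)\}$.
By \eqref{eq:height}, the violated inequality follows from \eqref{S}, a contradiction.
So the two systems are equivalent.

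Now let $p<k<q$ be valleys with $h(k)<\min\{h(p),h(q)\}$.
In type C, the reflection $k\mapsto n-k$ preserves valleys and heights, so we may arrange first that $k\leq d$, and then that $q=n-p$.

Choose $y\in\fc$ for which $N=\rk_y(E(q+1),E(p-1))$ is maximal.
By $B$-invariance and semicontinuity, this rank is at most $N$ on all of $\mu(\con)$.
Since $p\notin I$ and $q+1\in I$, only the entries of $y$ in the block $(p,q]\times(p,q]$ contribute to it.
Replace the other entries by zero.
The result is still in $\fc$, because in type C the interval $(p,q]$ is stable under $i\mapsto\bar\imath$.
Now $\rk y=N$, and $N\leq\rho(p,k,q)$ by Proposition~\ref{prop:nec}.
Put
\[
x=y+E_{p,q+1},\qquad V=\bigl\langle e_i\bigm| i\in(I\cup\{p\})\setminus\{q+1\}\bigr\rangle.
\]
Then $(V,x)\in T^*X$ (in type C, note that $q+1=\bar p$), $V\in X_w$, and $x\in\fu_B$.
Moreover, $\rk_x(E(q+1),E(p-1))=\rk x=N+1$, so $x\notin\mu(\con)$.

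It remains to see that $x$ satisfies \eqref{S}.
If $t_j\geq p$ or $t_i\leq q$, the relevant submatrices of $x$ and $y$ agree, and Proposition~\ref{prop:nec} applies.
Otherwise $t'_{j+1}\leq p$ and $t'_i\geq q$, so
\[
r_{i-1}-r_j\geq r(q)-r(p)=\rho(p,q,q),\qquad c_i-c_{j+1}\geq c(q)-c(p)=\rho(p,p,q).
\]
By \eqref{eq:height}, both numbers exceed $\rho(p,k,q)$, and so both are at least $N+1=\rk x$.
\end{proof}

\subsection{The Smallest Counterexample}
Valleys $p<k<q$ with $h(k)<\min\{h(p),h(q)\}$ satisfy $k-p\geq3$ and $q-k\geq3$, which forces $n\geq8$.
So \eqref{S} suffices for $n\leq7$, and the example in the introduction is as small as possible.

That example also locates the gap in \cite{Si18}.
Proposition~5.9 there asserts the existence of a subspace of $\ker x+E(t_i)$ of dimension $d+c_i$.
For $i=2$, this would be a $7$-dimensional subspace of $E(6)$.
In type C, the argument there shows that $x$ maps each upper member of the flag into some $E(t_{i-1})$, whereas it must map it into the corresponding lower member, which is in general smaller.
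Condition (iii) of \S\ref{sub:adm} is what keeps the two halves of the flag compatible.

\end{document}
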